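\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\wtr}{[w]^{tr}_{A^*_\infty}}
\newcommand{\wexp}{[w]^{exp}_{A^*_\infty}}

\begin{document}
\title[Sharp reverse H\"older for $A^*_\infty(\mu)$]{Sharp reverse H\"older inequalities for strong $A_\infty$ weights and arbitrary Radon measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a weight on $\R^n$ with Fujii--Wilson constant $\delta$ over rectangles satisfies a reverse H\"older inequality for every exponent below $\delta/(\delta-1)$, and a weak type estimate at the endpoint. The range is optimal, the constants are dimension-free, and the underlying measure is any Radon measure that vanishes on hyperplanes orthogonal to the axes. The optimal range for strong $A_p$ weights is a consequence. For arbitrary Radon measures we find the optimal range in terms of one more parameter, and we characterize the weights that satisfy a reverse H\"older inequality.
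\end{abstract}

\maketitle

\section{Introduction and Main Results}

The purpose of this article is to determine how much integrability follows from the $A_\infty$ condition over rectangles, for a general nonnegative Radon measure $\mu$ on $\R^n$. We begin with the definitions.

A \emph{rectangle} is a product of $n$ bounded intervals. Each of them may contain or omit either endpoint, and may be a single point. A \emph{weight} is a nonnegative locally $\mu$-integrable function. We write $w(E)=\int_Ew\,d\mu$ and $w_E=\fint_Ew\,d\mu=w(E)/\mu(E)$, and we average only over sets of positive measure. For $1<p<\infty$ and $p'=p/(p-1)$, the strong Muckenhoupt class $A_p^*$ is defined by the finiteness of
\[
[w]_{A^*_p}:=\sup_R\, w_R\left(\fint_Rw^{1-p'}d\mu\right)^{p-1},
\]
where $R$ runs over all rectangles. The two limiting constants are
\[
[w]_{A_1^*}:=\sup_R\frac{w_R}{\essinf_Rw},\qquad
\wexp:=\sup_R\,w_R\exp\left(-\fint_R\log w\,d\mu\right).
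\]
Let $M_sf(x)=\sup_{R\ni x}\fint_R|f|\,d\mu$ be the strong maximal function. The \emph{Fujii--Wilson constant} $[w]_{A^*_\infty}$ is the least $\delta\ge1$ such that
\[
\int_RM_s(w\chi_R)\,d\mu\le\delta\,w(R)\qquad\text{for every rectangle }R.
\]

We are interested in the reverse H\"older inequality (RHI)
\begin{equation}\label{eq:RHI}
\fint_Rw^{1+\e}\,d\mu\le C\left(\fint_Rw\,d\mu\right)^{1+\e}.
\end{equation}
Without doubling, the usual assumption on the measure is
\begin{equation}\label{eq:H}
\mu(\{x:x_i=c\})=0\qquad\text{for all }c\in\R,\ 1\le i\le n.\tag{H}
\end{equation}
Under \eqref{eq:H}, Orobitg and P\'erez \cite{OP} obtained the RHI for $A_p$ weights over cubes, with $\e$ depending on the dimension. For rectangles, Luque, P\'erez and Rela \cite[Theorem 1.2]{LPR} proved \eqref{eq:RHI} with
\begin{equation}\label{eq:LPR}
C=2,\qquad 0<\e\le\frac1{2^{p+2}[w]_{A_p^*}},\qquad 1<p<\infty.
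\end{equation}
Their tool was the multidimensional rising sun lemma of Korenovskyy, Lerner and Stokolos \cite{KLS}. Beznosova and Reznikov \cite{BR} then found the optimal range of $\e$ in terms of $[w]_{A_p^*}$, by means of Vasyunin's one-dimensional Bellman function \cite{V}. Exact exponents on rectangles also appear in earlier work of Korenovskii \cite{K}.

Less is known for the Fujii--Wilson constant, which is the one used in mixed weighted estimates \cite{HP,HPR}. Write $\delta=[w]_{A_\infty^*}$. Section 4 of \cite{LPR} gives the range $\e\le(2^{n+1}\delta-1)^{-1}$ under an additional hypothesis on $\mu$, which product measures satisfy. Parissis and Rela \cite{PR} obtained the optimal range $\e<(\delta-1)^{-1}$ on the line. In $\R^n$ they reach $\e<2^{-n}(\delta-1)^{-1}$ for cubes, by an argument that they adapt to rectangles and product measures. See also \cite{HaP} for Lebesgue measure.

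We show that the one-dimensional range holds in every dimension, with no product structure. In fact a smaller constant suffices. A \emph{tree} in $R$ is a finite family $\T$ of subrectangles of $R$ of positive measure, with $R\in\T$, any two of which are nested or disjoint. Put $M_\T w=\max_{S\in\T}w_S\chi_S$, and let $\wtr$ be the least $\delta\ge1$ such that
\[
\int_RM_\T w\,d\mu\le\delta\,w(R)\qquad\text{for every $R$ and every tree $\T$ in $R$.}
\]
Clearly $\wtr\le[w]_{A_\infty^*}$. Here is our main result.

\begin{theorem}\label{thm:main}
Let $\mu$ be a Radon measure on $\R^n$ satisfying \eqref{eq:H}, and let $\delta>1$. Suppose that $[w]_{A_\infty^*}\le\delta$, or only that $\wtr\le\delta$. Then, for every rectangle $R$,
\begin{equation}\label{eq:main}
\fint_Rw^{1+\e}\,d\mu\le\frac1{1-\e(\delta-1)}\left(\fint_Rw\,d\mu\right)^{1+\e},
\qquad0<\e<\frac1{\delta-1}.
\end{equation}
At the endpoint, every measurable $E\subset R$ satisfies
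\begin{equation}\label{eq:sets}
w(E)\le e^{1-1/\delta}\left(\frac{\mu(E)}{\mu(R)}\right)^{1/\delta}w(R).
\end{equation}
The range of $\e$ and the exponent $1/\delta$ are optimal for every $n$ and $\delta$.
\end{theorem}

For a general measure $M_s$ need not be bounded on any $L^p(\mu)$ with $p<\infty$, so the usual comparison of $[w]_{A_\infty^*}$ with $[w]_{A_p^*}$ is not available. For the tree constant we have the following refinement of the dyadic comparison in \cite[Section 2]{HP}. For $t\ge1$ and $1<p<\infty$ let
\[
\Psi_1(t)=t,\qquad\Psi_p(t)=\frac{t^p}{(1+p'(t-1))^{p-1}},\qquad\Psi_\infty(t)=te^{1/t-1}.
\]
These functions are increasing bijections of $[1,\infty)$.

\begin{theorem}\label{thm:Ap}
For every Radon measure and every $1\le p<\infty$,
\[
\wtr\le\Psi_p^{-1}\big([w]_{A_p^*}\big)\qquad\text{and}\qquad
\wtr\le\Psi_\infty^{-1}\big(\wexp\big)\le e\wexp.
\]
\end{theorem}

Thus Theorem \ref{thm:main} contains the earlier ranges for $A_p^*$. Since $\wexp\le[w]_{A_p^*}$, it gives \eqref{eq:LPR} with $2e$ in place of $2^{p+2}$. The choice $\delta=\Psi_p^{-1}([w]_{A_p^*})$ gives exactly the optimal reverse H\"older range of \cite[Theorem 2.1]{BR}. For $p=1$ we get \cite[Theorem 1.3]{LPR} with a smaller constant.

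Next we remove \eqref{eq:H}. Estimate \eqref{eq:LPR} is stated in \cite{LPR} for all non-atomic measures, but its proof uses \eqref{eq:H}, and a rotation that produces \eqref{eq:H} changes the family of rectangles. Example \ref{ex:none} gives a non-atomic measure in the plane and an $A_1^*$ weight with no RHI at all. Some control of the faces is therefore needed.

We call $S^+$ an \emph{extension} of the rectangle $S$ if $S^+=S$, or if $S^+$ is obtained by adding one missing endpoint to one side of $S$. The \emph{jump constant} $J(w)$ is the least $J\ge1$ such that $w_S\le Jw_{S^+}$ for all such pairs. It is an analogue of the jump condition for weighted martingales \cite{DM}. Every weight has $J(w)=1$ under \eqref{eq:H}, and $J(w)\le2$ for counting measure on $\mathbb Z^n$. For $t>1$ set
\[
\gamma_\e(t)=\frac{t^\e-1}{1-1/t},\qquad\kappa(t)=\frac{\log t}{1-1/t},\qquad
\e_0(\delta,t)=\frac{\log\big(1+\frac{t-1}{t(\delta-1)}\big)}{\log t}.
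\]
At $t=1$ we take the limits, which are $\e$, $1$ and $1/(\delta-1)$. Note that $\e_0(\delta,t)$ is the solution $\e$ of $(\delta-1)\gamma_\e(t)=1$.

\begin{theorem}\label{thm:jump}
Let $\mu$ be any Radon measure on $\R^n$, let $\delta>1$ and $J\ge1$, and put $\e_0=\e_0(\delta,J)$. If $\wtr\le\delta$ and $J(w)\le J$, then for every rectangle $R$ with $w(R)>0$,
\begin{align}
\fint_Rw^{1+\e}\,d\mu&\le\frac{w_R^{1+\e}}{1-(\delta-1)\gamma_\e(J)},&&0<\e<\e_0,\label{eq:jump}\\
\fint_Rw\log^+\Big(\frac{w}{J\lambda w_R}\Big)\,d\mu&\le(\delta-1)\kappa(J)\lambda^{-\e_0}w_R,&&\lambda\ge1.\label{eq:end}
\end{align}
The exponent $\e_0$ is optimal for all $n$, $\delta$ and $J$. If $J=1$ and $\delta\ge7$, the constant in \eqref{eq:jump} is optimal too. Both optimality statements hold already in the class $[w]_{A_\infty^*}\le\delta$.
\end{theorem}

Inequality \eqref{eq:end} implies that $w\in L^{1+\e_0,\infty}(R,\mu)$. For $J=2^n-(2^n-1)/\delta$, the number $1+\e_0$ is Melas's exponent for dyadic $A_1$ weights \cite{M}. A weaker condition on the faces is both necessary and sufficient.

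\begin{theorem}\label{thm:char}
Let $\mu$ be any Radon measure on $\R^n$. A weight $w$ satisfies \eqref{eq:RHI} on all rectangles, for some $\e,C>0$, if and only if $\wtr<\infty$ and there are $\theta,B>0$ such that
\begin{equation}\label{eq:face}
w_S^\theta\,w(S)\le B\,w_{S^+}^\theta\,w(S^+)
\end{equation}
for every rectangle $S$ of positive measure and every extension $S^+$.
\end{theorem}

The proofs iterate the rising sun lemma at levels whose ratio tends to $1$. This produces nested rectangles whose averages increase in small steps. We apply the Fujii--Wilson condition to that family alone, so the level sets of $M_s$ never have to be covered.

Section \ref{sec:main} contains the proofs of the inequalities and of Theorem \ref{thm:char}. Theorem \ref{thm:Ap} is proved in Section \ref{sec:Ap}, and the optimality statements in Section \ref{sec:sharp}. In Section \ref{sec:cubes} we replace rectangles by products of cubes.

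\section{Dimension-free RHI for \texorpdfstring{$A_\infty^*$}{A-infinity}}\label{sec:main}

We need the lemma of \cite{KLS} for arbitrary measures. The proof below follows their subdivision scheme and keeps track of the faces.

\begin{lemma}\label{lem:sun}
Let $\mu$ be a Radon measure and let $w_R\le\lambda$. There is an at most countable family of disjoint rectangles $S\subset R$ of positive measure, with extensions $S^+\subset R$, such that
\[
w_{S^+}\le\lambda\le w_S,\qquad\sum_S\chi_{S^+}\le2n+1,
\]
and $w\le\lambda$ almost everywhere on $R\setminus\bigcup S$.
\end{lemma}

\begin{proof}
At each step we have finitely many disjoint \emph{active} rectangles, each of positive measure and with average at most $\lambda$. We start with $R$, and we always discard rectangles of measure zero.

Let $P$ be active. If $P$ is a point, it stays active. Otherwise bisect a longest side, say the $i$-th. If $w-\lambda$ has nonpositive integral on both halves, they replace $P$. If not, suppose that the integral is positive on the left half; the other case is symmetric. The function
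\[
g(t)=\int_{P\cap\{x_i<t\}}(w-\lambda)\,d\mu
\]
is left continuous and is nonpositive for large $t$. Its right limit $g(t+)$ is the integral over $P\cap\{x_i\le t\}$. Put
\[
c=\sup\{t:g(t)>0\},\qquad S=P\cap\{x_i<c\},\qquad S^+=P\cap\{x_i\le c\}.
\]
Then $S$ contains the left half, whether or not that half includes the middle face. Also $g(c)\ge0\ge g(c+)$, which means $w_S\ge\lambda\ge w_{S^+}$. We select $S$ and replace $P$ by $P\setminus S$. This rectangle lies in the right half, and $w-\lambda$ has nonpositive integral on it.

The diameters of the active rectangles tend uniformly to zero. Up to a null set, $R\setminus\bigcup S$ is the set $Z$ of points that lie in an active rectangle at every step. Let $E_mf=\sum f_P\chi_P$, the sum being over the active rectangles of step $m$. Then $\int_Z|E_mf-f|\,d\mu\to0$ for $f\in C_c(\R^n)$. Since $E_m$ is a contraction on $L^1(\mu)$, the same holds for all $f\in L^1(\mu)$. As $E_mw\le\lambda$, we get $w\le\lambda$ almost everywhere on $Z$.

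Finally, suppose that $x\in S^+\setminus S$ for a cut in direction $i$. From then on, $x_i$ is an endpoint of the $i$-th side of any active rectangle containing $x$. If this happens a second time in direction $i$, that side becomes $\{x_i\}$ and is never cut again. So $x$ lies in at most $2n$ sets $S^+\setminus S$, and in at most one $S$.
\end{proof}

We now describe the family used in the remaining proofs of this section. Assume $\wtr\le\delta$ and write $\eta=\delta-1>0$. Fix $R$ with $w(R)>0$ and normalize so that $\mu(R)=w_R=1$. Fix $a>1$. Let $\G_0=\{R\}$, and obtain $\G_{m+1}$ by applying Lemma \ref{lem:sun} to each $P\in\G_m$ at the level $aw_P$. Below, $P$ and $S$ denote members of $\bigcup_m\G_m$. For $S\ne R$ let $\widehat S$ be its parent, and put
\[
\rho_S=\frac{w_S}{w_{\widehat S}}\ge a,\qquad
b_S=(w_S-w_{\widehat S})\mu(S)=\Big(1-\frac1{\rho_S}\Big)w(S).
\]
The function $F=\sup_Sw_S\chi_S$ satisfies
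\begin{equation}\label{eq:wF}
w\le aF\qquad\text{almost everywhere on }R.
\end{equation}
Indeed, $w\le aw_P$ almost everywhere on the part of $P$ outside its children, and $F=\infty$ at points covered by every generation.

Let $\T$ consist of $P$ and finitely many descendants of $P$, and suppose that $\widehat S\in\T$ whenever $S\in\T\setminus\{P\}$. Then $\T$ is a tree in $P$, and
\[
M_\T w=w_P\chi_P+\sum_{S\in\T\setminus\{P\}}(w_S-w_{\widehat S})\chi_S.
\]
Integrating and letting $\T$ increase, we obtain the Carleson condition
\begin{equation}\label{eq:carleson}
\sum_{S\subsetneq P}b_S\le\eta\,w(P).
\end{equation}

\begin{proof}[Proof of \eqref{eq:jump} and \eqref{eq:end}]
Put $K=aJ$. Since $w_S\le Jw_{S^+}\le Jaw_{\widehat S}$, we have $\rho_S\le K$. The functions $\gamma_\e(t)$ and $\kappa(t)$ increase with $t$, because they are the means of $\e u^{-1-\e}$ and $u^{-1}$ over $1/t<u<1$.

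Let $\e>0$ and $\lambda\ge1$, and write $\gamma=\gamma_\e(K)$ and $h(t)=\min(t,\lambda)^\e$. Set $d_R=1$ and $d_S=h(w_S)-h(w_{\widehat S})\ge0$ for $S\ne R$. By telescoping,
\[
I:=\int_Rh(F)\,w\,d\mu=\sum_Pd_P\,w(P),\qquad h(w_{\widehat S})=\sum_{P\supsetneq S}d_P.
\]
Note that $I$ is finite. By \eqref{eq:carleson},
\begin{equation}\label{eq:embed}
\sum_{S\ne R}h(w_{\widehat S})\,b_S=\sum_Pd_P\sum_{S\subsetneq P}b_S\le\eta I.
\end{equation}
If $w_{\widehat S}\ge\lambda$, then $d_S=0$. If $w_{\widehat S}<\lambda$, then
\[
d_S\,w(S)\le w_{\widehat S}^\e(\rho_S^\e-1)w(S)
=\gamma_\e(\rho_S)\,h(w_{\widehat S})\,b_S\le\gamma\,h(w_{\widehat S})\,b_S.
\]
Hence the terms with $w_{\widehat S}<\lambda$ contribute at least $(I-1)/\gamma$ to the left side of \eqref{eq:embed}. Rearranging,
\begin{equation}\label{eq:master}
(1-\gamma\eta)I+\gamma\lambda^\e\sum_{w_{\widehat S}\ge\lambda}b_S\le1.
\end{equation}

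If $\e<\e_0(\delta,J)$, then $\gamma\eta<1$ for $a$ close to $1$. We drop the sum in \eqref{eq:master}, let $\lambda\to\infty$ and use \eqref{eq:wF}. This gives
\[
\int_Rw^{1+\e}\,d\mu\le\frac{a^\e}{1-\eta\gamma_\e(aJ)},
\]
and \eqref{eq:jump} follows as $a\to1$.

For the endpoint take $\e=\e_0(\delta,K)$, so that $\gamma\eta=1$. Then \eqref{eq:master} says that $\sum_{w_{\widehat S}\ge\lambda}b_S\le\eta\lambda^{-\e}$. Among the rectangles containing a given point, the first with average at least $\lambda$, if there is one, has average at most $K\lambda$. Therefore
\[
\log^+\frac F{K\lambda}\le\sum_{w_{\widehat S}\ge\lambda}(\log\rho_S)\chi_S.
\]
Since $w(S)\log\rho_S=\kappa(\rho_S)b_S\le\kappa(K)b_S$, we conclude from \eqref{eq:wF} that
\[
\int_Rw\log^+\frac w{aK\lambda}\,d\mu\le\eta\,\kappa(K)\lambda^{-\e_0(\delta,K)}.
\]
Letting $a\to1$ gives \eqref{eq:end}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main} and \eqref{eq:sets}]
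Under \eqref{eq:H} we may take $J=1$, and \eqref{eq:jump} becomes \eqref{eq:main}. For \eqref{eq:sets} we keep the normalization and may assume $\alpha:=w(E)>0$. Put $\lambda=\alpha^{-\eta}\ge1$. Jensen's inequality for $u\log u$ and \eqref{eq:end} give
\[
\alpha\log\frac{\alpha}{\lambda\mu(E)}\le\int_Ew\log\frac w\lambda\,d\mu\le\eta\lambda^{-1/\eta}=\eta\alpha.
\]
Thus $\alpha^\delta\le e^\eta\mu(E)$, which is \eqref{eq:sets}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Assume \eqref{eq:RHI}. By H\"older's inequality,
\[
w_S^\e\,w(S)\le\int_{S^+}w^{1+\e}\,d\mu\le Cw_{S^+}^\e\,w(S^+),
\]
which is \eqref{eq:face}. By Doob's inequality, each $M_\T$ has norm at most $1+1/\e$ on $L^{1+\e}(\mu)$. Hence $\wtr\le(1+1/\e)C^{1/(1+\e)}$.

For the converse we use the family above with $a=2$. By \eqref{eq:face} and Lemma \ref{lem:sun},
\[
\sum_{\widehat S=P}w_S^\theta\,w(S)\le B(2w_P)^\theta\sum_{\widehat S=P}w(S^+)\le Dw_P^\theta\,w(P),
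\qquad D=2^\theta B(2n+1).
\]
So $\sum_{S\in\G_m}w_S^\theta w(S)\le D^m$. Let $W_m=\sum_{S\in\G_m}w(S)$ and $U_m=\sum_{l\ge m}W_l$. Since $b_S\ge w(S)/2$, \eqref{eq:carleson} gives $U_{m+1}\le2\eta W_m$. Thus $U_0\le1+2\eta$ and $U_{m+1}\le qU_m$, where $q=2\eta/(1+2\eta)<1$. In particular $W_m\le(1+2\eta)q^m$. For $\e=s\theta$ with $0<s<1$, \eqref{eq:wF} and H\"older's inequality yield
\[
\int_Rw^{1+\e}\,d\mu\le2^\e\sum_{m\ge0}\sum_{S\in\G_m}w_S^\e\,w(S)
\le2^\e(1+2\eta)\sum_{m\ge0}(D^sq^{1-s})^m.
\]
For small $s$ the series converges, and it does not depend on $R$.
\end{proof}

\section{The case of \texorpdfstring{$A_p^*$}{Ap} weights}\label{sec:Ap}

\begin{proof}[Proof of Theorem \ref{thm:Ap}]
Let $\T$ be a tree in $R$, with $\mu(R)=w_R=1$. Put $F=M_\T w$ and $m=\int_RF\,d\mu$. Let $A<\infty$ denote $[w]_{A_p^*}$, or $\wexp$ when $p=\infty$. We must show that $\Psi_p(m)\le A$. For $p=1$ this follows from $F\le Aw$.

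For the other cases, note that $F$ is bounded and $F\ge1$ on $R$. For $\lambda\ge1$, the set $\Omega_\lambda=\{F>\lambda\}$ is a disjoint union of rectangles $S\in\T$ with $w_S>\lambda$.

Let $1<p<\infty$ and $\sigma=w^{1-p'}$. The $A_p^*$ condition on these rectangles and on $R$ gives
\[
\lambda^{p'-1}\sigma(\Omega_\lambda)\le A^{p'-1}\mu(\Omega_\lambda),\qquad\sigma(R)\le A^{p'-1}.
\]
Multiply the first inequality by $p'$, integrate over $\lambda>1$, and add the second. Using also H\"older's inequality and $w(R)=1$, we get
\[
m^{p'}\le\int_RF^{p'}\sigma\,d\mu\le A^{p'-1}\big(1+p'(m-1)\big).
\]
Raising this to the power $p-1$ gives $\Psi_p(m)\le A$.

For $p=\infty$ the corresponding inequalities are
\[
\int_{\Omega_\lambda}\log\frac{Aw}\lambda\,d\mu\ge0,\qquad\int_R\log(Aw)\,d\mu\ge0.
\]
Again we integrate the first over $\lambda>1$ and add the second. By Jensen's inequality for the probability measure $F\,d\mu/m$,
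\[
1\le\int_RF\log\frac{eAw}F\,d\mu\le m\log\frac{eA}m.
\]
This is $\Psi_\infty(m)\le A$. The last assertion follows from $\Psi_\infty(t)\ge t/e$.
\end{proof}

The tree constant therefore characterizes the union of the classes $A_p^*$. On the line this was shown for the Fujii--Wilson constant in \cite[Section 4.1]{LPR}.

\begin{corollary}
Assume \eqref{eq:H}, and let $w>0$ almost everywhere. Then $w\in\bigcup_{p<\infty}A_p^*$ if and only if $\wtr<\infty$.
\end{corollary}

\begin{proof}
One implication is Theorem \ref{thm:Ap}. If $\wtr<\infty$, then $w$ satisfies a RHI with some exponent $r>1$. This says that $w^{-1}\in A_{r'}^*$ with respect to the measure $w\,d\mu$, which also satisfies \eqref{eq:H}. By Theorems \ref{thm:main} and \ref{thm:Ap}, $w^{-1}$ satisfies \eqref{eq:RHI} with respect to $w\,d\mu$ for some $\e$ and $C$. That inequality reads $w_R^\e\fint_Rw^{-\e}d\mu\le C$, so $w\in A^*_{1+1/\e}$.
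\end{proof}

\section{Sharpness of the results}\label{sec:sharp}

All examples in this section are on the line, and $\eta=\delta-1$. To pass to $\R^n$, multiply the measure by Lebesgue measure on $\R^{n-1}$ and let the weight depend on $x_1$ only. The average over a rectangle is then the average over its first side, so $[w]_{A_1^*}$, $[w]_{A_\infty^*}$ and $J(w)$ do not change. Recall that $[w]_{A_\infty^*}\le[w]_{A_1^*}$.

\begin{example}[The range for $J=1$]\label{ex:power}
Let $\mu$ be Lebesgue measure on $R=(0,1)$, and take the classical weight $w(x)=x^{1/\delta-1}$. Its average over $(u,v)$ is at most its average over $(0,v)$, which is $\delta w(v)$. So $[w]_{A_1^*}\le\delta$. On the other hand, $w^{1+1/\eta}=1/x$ is not integrable, and $w((0,t))=t^{1/\delta}w(R)$. This completes the proof of Theorem \ref{thm:main}. We also note that
\[
w_R^{-1-\e}\fint_Rw^{1+\e}\,d\mu=\frac{\delta^{-\e}}{1-\e\eta},\qquad0<\e<1/\eta.
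\]
\end{example}

\begin{example}[The range for $J>1$]
Let $q=\eta/(\delta J-1)$, so that $qJ<1$ and $(1-q)/(1-qJ)=\delta$. For $j\ge0$ give the point $2^{-j}$ mass $q^j$, and put $w(2^{-j})=J^j$. The average over the atoms with indices $j,\dots,j+l$ is $J^jm_l$, where $m_l$ increases from $m_0=1$ to $m_\infty=\delta$. Thus $[w]_{A_1^*}=\delta$. Adding the next atom on the left raises the average, and adding the next one on the right changes it to $J^{j-1}m_{l+1}$. Thus $J(w)\le J$. Finally $qJ^{1+\e_0}=1$, so $w\notin L^{1+\e_0}(\mu)$.
\end{example}

\begin{example}[Unbounded jumps]\label{ex:none}
Give $2^{-j}$ mass $2^{-j^2-j}$ and put $w(2^{-j})=2^{j^2}$, for $j\ge0$. If $j$ is the smallest index of an atom in an interval $I$, then $w(I)\le2^{1-j}$ and $\mu(I)\ge2^{-j^2-j}$. So $[w]_{A_1^*}\le2$. However, $\int w^{1+\e}d\mu=\sum_j2^{\e j^2-j}=\infty$ for every $\e>0$. The corresponding measure in the plane has no atoms.
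\end{example}

\begin{example}[The constant for $J=1$]\label{ex:const}
Let $\delta\ge7$. Then $4\log(1+\eta/2)<\eta$, so all $q<1$ close to $1$ satisfy
\begin{equation}\label{eq:q}
4\log(1+\eta/2)\le q\eta.
\end{equation}
Put $b=\delta/(1+\eta q)>1$, and note that
\[
1-qb=\frac{b(1-q)}\delta=\frac{b-1}\eta.
\]
For $j\ge0$ give the point $a_j=2^{-j}$ mass $q^j$, and spread mass $\eta q^j$ uniformly on the gap $G_j=(a_j,2a_j)$. Let $w(a_j)=b^j$, and $w=0$ elsewhere.

The block $B_j=\{a_j\}\cup G_j$ has average $b^j/\delta$, which increases with $j$. Hence the average over an interval lying to the left of $a_j$ and ending there is at most
\[
w_{(0,a_j)}=\frac{b^{j+1}(1-q)}{\delta(1-qb)}=b^j.
\]
Also $w\le b^j$ on $[a_j,\infty)$. It follows that adding an endpoint never lowers an average, so $J(w)=1$. It also follows that $M_sw\le b^j$ on $B_j$, whence
\begin{equation}\label{eq:block}
\int_{B_j}M_sw\,d\mu\le\delta\,w(\{a_j\}).
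\end{equation}

We claim that $\int_IM_s(w\chi_I)\,d\mu\le\delta w(I)$ for every interval $I$. This is trivial if $I$ contains no atom, and follows from \eqref{eq:block} if it contains infinitely many. Otherwise let $a_l$ be its leftmost atom. We use \eqref{eq:block} for the other atoms of $I$, and $M_sw(a_l)=b^l$. It remains to prove
\begin{equation}\label{eq:gaps}
\int_{I\cap(G_l\cup G_{l+1})}M_s(w\chi_I)\,d\mu\le\eta(qb)^l.
\end{equation}
A point $x$ of this set divides its gap into two pieces. Let $sq^l$ be the smaller of their measures, so $s\le\eta/2$. Let $S\subset I$ be an interval containing $x$. If $S$ contains exactly one atom, that atom has mass at most $q^{l-1}$, and the rest of $S$ has mass at least $sq^l$. If $S$ contains several atoms, each is an endpoint of a gap inside $S$, and the endpoints of a gap $G$ have total mass at most $2\mu(G)/(q\eta)$. In both cases the atoms carry at most the fraction $1/(1+qs)$ of $\mu(S)$. Since $w\le b^l$ on $I$, we get $M_s(w\chi_I)(x)\le b^l/(1+qs)$. So the left side of \eqref{eq:gaps} is at most
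\[
4(qb)^l\int_0^{\eta/2}\frac{ds}{1+qs}\le\frac4q(qb)^l\log(1+\eta/2),
\]
and \eqref{eq:q} proves the claim.

Thus $[w]_{A_\infty^*}\le\delta$. On $R=(0,2)$ we have $w_R=1/b$ and $w(R)=1/(1-qb)$. As $q\to1$ we have $b\to1$, and for $0<\e<1/\eta$,
\[
w_R^{-1-\e}\fint_Rw^{1+\e}\,d\mu=\frac{b^\e(1-qb)}{1-qb^{1+\e}}
=\frac{b^\e}{1-\eta qb\,\frac{b^\e-1}{b-1}}\longrightarrow\frac1{1-\e\eta}.
\]
This completes the proof of Theorem \ref{thm:jump}.
\end{example}

The measure in Example \ref{ex:const} has atoms, and we have not determined the best constant in \eqref{eq:main} under \eqref{eq:H}. By Example \ref{ex:power}, ours exceeds it by a factor of at most $\delta^{1/(\delta-1)}$. This factor is less than $e$ and tends to $1$ as $\delta\to\infty$.

\section{A further variant: products of cubes}\label{sec:cubes}

A dimension-free RHI does not require the Muckenhoupt condition on all rectangles. Write $\R^n=\R^{n_1}\times\dots\times\R^{n_k}$ and $d=\max n_i$. A \emph{box} is a product of $k$ half-open cubes with sides parallel to the axes, one in each factor. The cases $d=1$ and $k=1$ are the settings of \cite{LPR} and \cite{OP}. The next estimate does not depend on $k$.

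\begin{theorem}\label{thm:boxes}
Assume \eqref{eq:H}. Let $R$ be a box and $A\ge1$, and suppose that $w_P\le A\exp\fint_P\log w\,d\mu$ for every box $P\subset R$. Then \eqref{eq:RHI} holds on $R$ with $C=2$ for $0<\e\le1/(3^{d+2}A)$.
\end{theorem}

\begin{proof}
Normalize so that $\mu(R)=w_R=1$, and let $\lambda\ge1$ and $\tau>0$. We first cover $\{x\in R:w(x)>\lambda\}$, up to measure $\tau$, by boxes in $R$ with average $\lambda$ and overlap at most $3^d$.

As in Lemma \ref{lem:sun}, we keep finitely many disjoint active boxes with average at most $\lambda$, starting with $R$ and ignoring null boxes. At step $m$ we work in the factor whose index is congruent to $m$ modulo $k$. Write an active box as $Q\times P'$, with $Q$ in that factor. Consider the maximal dyadic subcubes $S$ of $Q$ with $w_{S\times P'}>\lambda$. Retain finitely many, so that the other boxes $S\times P'$ have small total measure. Enlarge each retained $S$ inside its dyadic parent $\widehat S$, keeping their common vertex fixed. By \eqref{eq:H} the average varies continuously, so we reach a cube $S^*$ with $w_{S^*\times P'}=\lambda$. Go through the retained cubes in order of nonincreasing size, and select $S^*$ unless $S$ is covered by the cubes already selected.

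A point $y$ lies in at most $3^d$ selected cubes. To see this, record for each selected $S^*\ni y$ and each coordinate $i$ whether $y_i$ is to the left of, in, or to the right of the side $S_i$. Suppose that $S^*$ and a later $T^*$ have the same record. If $S$ and $T$ have the same size, they have the same parent, and then $S=T$, which is impossible. So $T$ is smaller, and $y\in\widehat T\subset\widehat S$. If $y_i\in S_i$, then $T_i\subset\widehat T_i\subset S_i$. If $y_i$ is to the right of $S_i$ and $T_i$, then $S_i^*$ contains the part of $\widehat S_i$ to the left of $y_i$, and hence contains $T_i$. The third case is symmetric. Thus $T\subset S^*$, contrary to the selection rule.

Now divide $Q$ into small dyadic cubes of equal size. Discard those inside an unretained $S$, and those that meet a selected $S^*$ without lying in it. By \eqref{eq:H}, we can make the total measure discarded at step $m$ less than $2^{-m}\tau$. The remaining cubes outside the selected ones lie in no maximal cube $S$. Their products with $P'$ therefore have average at most $\lambda$, and become the new active boxes. Their diameters tend to zero as $m\to\infty$. As in Lemma \ref{lem:sun}, $w\le\lambda$ at almost every point that is active at all steps. The selected boxes $S^*\times P'$ form the required cover.

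On each selected box $P$ the hypothesis gives $\mu(P)\le\int_P\log(eAw/\lambda)\,d\mu$. Summing and letting $\tau\to0$,
\[
w(\{x\in R:w(x)>\lambda\})\le3^d\lambda\int_R\log^+\frac{eAw}\lambda\,d\mu,\qquad\lambda\ge1.
\]
For $L>1$ put $I=\int_R\min(w,L)^\e w\,d\mu$. Since $\int_0^u\log(u/\lambda)\,d\lambda=u$, the layer cake formula gives
\[
I\le1+3^d\e\int_R\int_0^L\lambda^\e\log^+\frac{eAw}\lambda\,d\lambda\,d\mu\le1+3^d\e(eA)^{1+\e}I.
\]
In the stated range $3^d\e(eA)^{1+\e}\le e^{28/27}/9<1/2$. So $I\le2$, and we let $L\to\infty$.
\end{proof}

The dependence on $d$ cannot be removed from Theorem \ref{thm:boxes}.

\begin{example}
Let $k=1$, $d\ge3$, $R=[0,1)^d$ and $N=2^d-1$. At each of the $N$ nonzero vertices of $R$ take the corner cube of side $1/8$, with uniform mass $N^{-2}$ and $w=N$. On the segment
\[
\Gamma(s)=\tfrac{3-s}8\,(1,\dots,1),\qquad0<s<1,
\]
place the measure $ds$, with $w=\min(N,s^{-1/2})$. Condition \eqref{eq:H} holds. We claim that $w_Q\le3\essinf_Qw$ for all cubes $Q\subset R$, so that one may take $A=3$.

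If $Q$ misses $\Gamma$, then $w=N$ almost everywhere on $Q$. If $Q$ misses the corner cubes, the claim follows as in Example \ref{ex:power}. If $Q$ meets two corner cubes, its side is at least $3/4$, so it contains $\Gamma$ and $w_Q\le3$. Finally, if $Q$ meets $\Gamma$ and exactly one corner cube, its side is at least $1/2$. Then $Q\cap\Gamma=\Gamma((0,s))$ for some $s$, up to a point. For $s\le N^{-2}$ we have $w=N$ almost everywhere on $Q$. For larger $s$ we have $w(Q)\le2\sqrt s+1/N\le3\sqrt s$, $\mu(Q)\ge s$ and $\essinf_Qw=s^{-1/2}$. This proves the claim.

Since $w_R\le3$ and $\fint_Rw^{1+\e}d\mu\ge N^\e/2$, the RHI with $C=2$ forces $(N/3)^\e\le12$. Hence $\e=O(1/d)$.
\end{example}

We do not know the correct order between $3^{-d}$ and $1/d$. Nor do we know whether the dependence on $d$ persists for general measures when the hypothesis is imposed on all cubes of $\R^d$, and not only on those inside $R$.

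\end{document}
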